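# CLUBS OF FORMER REGULARS AND THE MITCHELL ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Mitchell order can survive when a club is added through a set $A$ of regular cardinals below $\kappa$. If the measures on $\kappa$ containing $A$ have order type $\kappa+\rho$, then order $1+\rho$ can be kept, and order $\rho$ can be kept by a forcing of size $\kappa$. Over the core model for sequences of measures both values are optimal.

&nbsp;

Let $A$ be a set of regular cardinals below a measurable cardinal $\kappa$. We ask how large the Mitchell order $o(\kappa)$ can be in a generic extension where $A$ contains a club.

The answer is known when $A$ is the set of all regulars and only measurability is required. Radin forcing works from a weak repeat point [Mi1]. Gitik [Gi2] lowered the assumption to $o(\kappa)=\kappa+1$, using a forcing of size $\kappa$, and proved that $o(\kappa)=\kappa$ is necessary. Mitchell [Mi3] then proved that $o(\kappa)=\kappa$ is sufficient. Variants and other applications of these forcings appear in [Mi4], [Gi-Ji], [BN-Ha] and [Ja-Ka-Po].

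Here we treat every $A$ and every order. For example, order $n+1$ together with a club of former regulars requires exactly $o(\kappa)=\kappa+n$, and from $o(\kappa)=\kappa\cdot\omega$ on no order need be lost. We also show that the assumption $\kappa+1$ of [Gi2] is optimal for forcings of size $\kappa$. One construction gives all the upper bounds, and Mitchell's theorem is its first case.

## 1. The Forcing Constructions

For a coherent sequence $\vec U$ of normal measures and a set $A$, let $o_A(\alpha)$ be the order type of $\{\beta\mid A\cap\alpha\in U(\alpha,\beta)\}$.

**Theorem 1.1.** *Assume GCH. Let $\vec U$ be coherent, $A\subseteq\kappa$ and $o_A(\kappa)\ge\kappa+\rho$. In some cardinal preserving generic extension, $A$ contains a club of $V$-inaccessibles and $o(\kappa)\ge1+\rho$.*

**Theorem 1.2.** *Under the same assumptions, some cardinal preserving forcing of size $\kappa$ adds such a club and forces $o(\kappa)\ge\rho$.*

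When $A$ is the set of all regulars, the case $\rho=0$ of 1.1 is due to Mitchell and the case $\rho=1$ of 1.2 to Gitik.

We write $p\le q$ when $p$ is stronger. An order is $\theta$-closed if descending sequences of length $<\theta$ have lower bounds.

The ground model is prepared by the iteration of [Gi1]; see also [Gi2, §1]. Assume GCH and let $\vec W$ be a coherent sequence with lengths $\ell(\nu)<\nu$. There is an Easton support iteration $\langle P_\nu,Q_\nu\rangle$ of Prikry type forcings with the properties below. The forcing $P_\nu$ depends only on $\vec W\restriction\nu$ and a fixed well-ordering, and $Q_\nu$ is trivial if $\ell(\nu)=0$.

**Fact 1.** If $\ell(\nu)>0$, then $Q_\nu$ has size $\nu^+$, the $\nu^+$-c.c. and the Prikry property, and its direct extension order $\le^*$ is $\nu$-closed.

**Fact 2.** In this case $Q_\nu$ adds a Prikry or Magidor sequence. This is a club in $\nu$ of order type $\omega^{\ell(\nu)}$, and every set in $\bigcap_{\beta<\ell(\nu)}W(\nu,\beta)$ contains a final segment of it.

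**Fact 3.** The iteration preserves cardinals. For inaccessible $\nu$, $P_\nu\subseteq V_\nu$ is a direct limit, and it is $\nu$-c.c. if $\nu$ is Mahlo. Each quotient $P_\lambda/P_\nu$ has the Prikry property, and its $\le^*$ is $\mu$-closed, where $\mu$ is the first nontrivial stage $\ge\nu$.

Let $E$ consist of $\kappa$ and the inaccessibles in $A$. Keep only the measures $U(\alpha,\beta)$ with $\alpha\in E$ and $E\cap\alpha\in U(\alpha,\beta)$, and renumber them. The result, still called $\vec U$, is coherent. Its length at $\alpha\in E$ is the original $o_A(\alpha)$, which we denote by $e(\alpha)$.

We iterate with every second measure only. If $e(\nu)=2\cdot\beta<\nu$, put $\ell(\nu)=\beta$ and $W(\nu,\gamma)=U(\nu,2\cdot\gamma)$ for $\gamma<\beta$. For all other $\nu$ put $\ell(\nu)=0$. Then $\vec W$ is coherent. Let $V_1=V[G_\kappa]$, where $G_\kappa\subseteq P_\kappa$ is generic. By Facts 1 and 3 and a count of names, in $V_1$
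$$|V_\nu|=\nu\quad\text{and}\quad 2^\nu=\nu^+\qquad\text{for all }\nu\in E.$$

**Definition 1.3.** In $V_1$, let $\tau\in E$ be inaccessible.

1. $\tau$ is *fat* if for each club $D\subseteq\tau$ and $\delta<\tau$, the set $D\cap E$ has a closed subset of order type $\delta+1$ (see [Ab-Sh]).
2. For regular $\theta$ with $\omega<\theta<\tau$, $\tau$ is *$\theta$-rich* if some Prikry type forcing of size $\le\tau^+$, with $\tau$-closed $\le^*$, adds a club $b\subseteq E\cap\tau$ of $\tau$ of order type $\theta$.
3. $\tau$ is *rich* if it is $\theta$-rich for all such $\theta$.

The forcing in (2) adds no bounded subsets of $\tau$. Taking initial segments of $b\cap D$, we see that rich cardinals are fat.

**Lemma 1.4.** *Let $\alpha\in E$ and $e(\alpha)\ge\alpha$. The following hold in $V_1$.*

(a) *$\alpha$ is rich.*

(b) *Every $U(\alpha,\beta)$ with $\beta\ge\alpha$ extends to a normal measure.*

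(c) *There is a normal measure $U^*\supseteq U(\alpha,0)$ such that, for every $B\in U^*$ and regular uncountable $\theta<\alpha$, some $\theta$-rich $\tau<\alpha$ carries a normal measure containing $B\cap\tau$.*

**Proof.** Suppose that $\ell(\tau)=0$, that $\theta<\tau$ is regular and uncountable, and that $e(\tau)\ge\theta$. Then $\vec W\restriction\tau$ followed by $\langle U(\tau,2\cdot\gamma)\mid\gamma<\theta\rangle$ is coherent. Facts 1 and 2 for this sequence show that $\tau$ is $\theta$-rich in $V[G_\tau]$. The rest of our iteration adds no subsets of $\tau^+$, so this persists to $V_1$. In particular (a) holds.

Let $U$ be a normal measure on $\alpha$ concentrating on trivial stages, with embedding $j:V\to M$. In $V[G_\alpha]$, the order $\le^*$ of $j(P_\alpha)/G_\alpha$ is $\alpha^+$-closed. There are $\alpha^+$ nice names $\dot X$ for subsets of $\alpha$, so some $\le^*$-descending $\alpha^+$-sequence decides all the statements $\alpha\in j(\dot X)$. As usual, the positive decisions give a normal measure extending $U$. No subsets of $\alpha$ are added later. This proves (b).

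For (c), let $j_\beta:V\to M_\beta$ be the ultrapower by $U(\alpha,\beta)$. Apply the preceding paragraph inside $M_1$ to get $U^*\supseteq U(\alpha,0)$ in $M_1[G_\alpha]$. It is a normal measure in $V_1$. For $\beta\ge1$ we have $M_1\cap V_{\alpha+2}\subseteq M_\beta$, so $U^*\in M_\beta[G_\alpha]$.

Given $B$ and $\theta$, let $\beta=\theta+1$. In a further generic extension, lift $j_\beta$ to $V[G_\alpha]$. Since $\beta$ is odd, stage $\alpha$ of $j_\beta(P_\alpha)$ is trivial. So in the target model $U^*$ is a normal measure containing $j_\beta(B)\cap\alpha$. By elementarity, some $\tau\in E\cap(\theta,\alpha)$ with $e(\tau)=\theta+1$ carries a normal measure containing $B\cap\tau$. This $\tau$ is $\theta$-rich by the first paragraph. $\square$

For the rest of this section we work in $V_1$. Fix a set $F$ of fat cardinals that contains all the rich ones.

Here is the plan. To extend a measure on $\kappa$, the club must be generic below many $\alpha\in F$ in the same way as it is below $\kappa$. An infinite product of such forcings is well behaved if each factor has the Prikry property for a sufficiently closed order. We call such an order a *system*. Gitik's method gives systems at rich cardinals, but the $\alpha$'s we need may have order $0$. Following an idea of Mitchell [Mi3], such an $\alpha$ is chosen by a measure on a larger cardinal, which is afterwards forgotten. We allow all systems at once, and each condition carries a *promise* to avoid a set on which no system concentrates.

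In a preorder, let $[p]=\{q\mid q\le p\}$. A set is *open* if it is downward closed. For open $X$, put
$$\overline X=\{p\mid X\text{ is dense below }p\},\qquad X^\perp=\{p\mid [p]\cap X=\emptyset\}.$$
$X$ is *regular* if $X=\overline X$. A set $Y$ *decides* $X$ if $Y\subseteq\overline X$ or $Y\subseteq X^\perp$. A condition $p$ decides $X$ if $[p]$ does.

**Definition 1.5.** We define four notions simultaneously.

(1) A *word* $w$ consists of a closed set $c(w)\subseteq E$, with a least element (the *base*) and a greatest element (the *top*), and a labelling of its gaps. A *gap* is a pair $\nu<\mu$ of consecutive members of $c(w)$. Each gap is of one of three kinds:

- blank;
- labelled $(S,t)$, where $S\in V_\mu$ is a $\nu$-system and $t\in S$;
- labelled by a $(\nu,\mu)$-promise, where $\mu\in F$.

Only finitely many gaps carry promises. If none does, $w$ is *pure*. One-point words are allowed.

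When the top of $u$ is the base of $v$, their concatenation is $u^\frown v$. We write $u^\frown\mu$ for $u$ followed by a blank gap ending at $\mu$, and $\langle\Phi\rangle$ for the one-gap word labelled by the promise $\Phi$.

(2) $w'\le w$ if $w'$ results from $w$ by making replacements of the following kinds in any number of gaps, with (b) used only finitely often:

- (a) a label $(S,t)$ becomes $(S,t')$, where $t'\le t$;
- (b) a gap $(\nu,\mu)$ labelled $(S,t)$ is *opened*, that is, replaced by $u^\frown\mu$ for some $u\in\pi_S(t)$;
- (c) $\langle\Phi\rangle$ is replaced by a word $u_1{}^\frown\cdots{}^\frown u_n{}^\frown\langle\Psi\rangle$ with the same base and top, where $n\ge0$, $u_i\in\Phi$ and $\Psi\subseteq\Phi$.

For pure words, $\le^*$ means that only (a) is used.

(3) A *$\nu$-system* is a nonempty $\nu^{++}$-closed preorder $S$ together with a map $\pi=\pi_S$ such that:

- each $\pi(t)$ is a nonempty regular open set of words with base $\nu$;
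- $t'\le t$ implies $\pi(t')\subseteq\pi(t)$;
- for every open set $X$ of words, $\pi(t)$ decides $X$ for densely many $t$.

(4) A *$(\nu,\mu)$-promise* is a regular open set of words $u$ with $c(u)\subseteq[\nu,\mu)$ that meets $\pi_S(t)$ whenever $S\in V_\mu$ is an $\eta$-system, $\eta\ge\nu$ and $t\in S$.

The labels of a word involve only words with smaller tops, so this is a recursion on the top. The order is transitive because promises and the sets $\pi(t)$ are open. A word with top $\lambda$ is coded by a subset of $V_\lambda$. Hence there are at most $\lambda^+$ such words, and they lie in $V_\mu$ for every $\mu\in E$ above $\lambda$.

For $\eta\in c(w)$, the two parts of $w$ are denoted $w_{\le\eta}$ and $w_{\ge\eta}$. Concatenation identifies $[u]\times[v]$ with $[u^\frown v]$. For open $X$, let $X/r=\{v\mid r^\frown v\in X\}$. This set is open, and it is regular if $X$ is. Also:

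$(\dagger)$ if $v\in\overline{X/r'}$ for densely many $r'\le r$, then $r^\frown v\in\overline X$.

On pure words with base $\nu$, the order $\le^*$ is $\nu^{++}$-closed. The next lemma is a form of Magidor's argument [Ma].

**Lemma 1.6.** *Let $x$ be pure.*

(a) *For each $\eta\in c(x)$, let at most $\eta^+$ dense open subsets of $(\{y\mid y\le^*x_{\ge\eta}\},\le^*)$ be given. There is $x^*\le^*x$ such that each $x^*_{\ge\eta}$ lies in all the sets given for $\eta$.*

(b) *Every open set $X$ is decided by some $x^*\le^*x$.*

**Proof.** (a) Go through $c(x)$ in increasing order. At stage $\eta$ meet the sets given for $\eta$, changing only labels above $\eta$. Take lower bounds at limits. The label of a gap $(\zeta,\zeta')$ changes only at stages $\le\zeta$, so the bounds exist.

(b) We may assume that $X$ is regular. By (a) there is $x^1\le^*x$ such that, for all $\eta\in c(x)$ and all $r$ with top $\eta$:

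(i) if $r^\frown y\in X$ for some $y\le^*x^1_{\ge\eta}$, then $r^\frown x^1_{\ge\eta}\in X$.

Now strengthen the label $(S,t)$ of each nonblank gap $(\zeta,\zeta')$ of $x^1$ so that, for every $r$ with top $\zeta$, $\pi_S(t)$ decides
$$Y_r=\{u\mid r^\frown(u^\frown\zeta')^\frown x^1_{\ge\zeta'}\in X\}.$$
Call the result $x^2$. If $x^2\in X^\perp$ we are done. Otherwise fix $w\le x^2$ in $X$.

Let $\eta\in c(x)$ be least with $w_{\le\eta}{}^\frown x^1_{\ge\eta}\in X$. Suppose that $w$ opens a gap of $x^2$ below $\eta$. Let $(\zeta,\zeta')$ be the last one, with label $(S,t)$ in $x^2$, and put $r=w_{\le\zeta}$. By (i), $w_{\le\zeta'}{}^\frown x^1_{\ge\zeta'}\in X$. Thus $\pi_S(t)$ meets $Y_r$, and so $\pi_S(t)\subseteq\overline{Y_r}$.

The opened words are dense below this gap, and $X$ is regular. Hence the word made of $r$, this gap of $x^2$, and $x^1_{\ge\zeta'}$ is in $X$. By (i), $r^\frown x^1_{\ge\zeta}\in X$, contrary to the choice of $\eta$.

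So no gap below $\eta$ is opened. Then (i), applied at the base, gives $x^1\in X$. $\square$

It follows that, for pure $x$, the set $\{y\mid y\le^*x\}$ with $\pi(y)=\overline{[y]}$ is a system.

**Lemma 1.7.** *Let $\mu\in F$ and $\nu\in E\cap\mu$.*

(a) *Let $\Phi_i$ be a $(\nu_i,\mu)$-promise for $i\in I$. Suppose that for each $\eta\in E\cap[\nu,\mu)$ at most $\eta^+$ indices have $\nu_i\le\eta$. Then the words $u$ in $[\nu,\mu)$ that lie in $\Phi_i$ whenever $\nu_i\le\operatorname{base}(u)$ form a $(\nu,\mu)$-promise.*

(b) *If $\Phi$ is a $(\nu,\mu)$-promise, then every pure word in $[\nu,\mu)$ has a direct extension all of whose final segments are in $\Phi$. In particular $\Phi$ contains all blank words in $[\nu,\mu)$.*

**Proof.** A set $\pi_S(t)$ as in 1.5(4) that decides a promise must be contained in it. So (a) follows from the closure of systems and the fact that intersections of regular open sets are regular open. Applying the same remark to the systems of pure words, we see that $\Phi$ is $\le^*$-dense. Now (b) follows from 1.6(a). $\square$

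Fix $\mu\in F$ for the next four lemmas. Call an open set $X$ of words *positive* if $\pi_S(t)\subseteq\overline X$ for some system $S\in V_\mu$ and some $t\in S$. Put
$$X'=\{r\in V_\mu\mid X/r\text{ is positive}\}.$$
This set is open. It includes $X\cap V_\mu$, since one-point words give systems.

**Lemma 1.8.** *If $X'$ is positive, then so is $X$. Consequently $X''=X'$.*

**Proof.** Take a system $S\in V_\mu$ and $t_0\in S$ with $\pi(t_0)\subseteq\overline{X'}$. Let $\mathcal A$ be a maximal antichain in $\pi(t_0)\cap X'$. For $a\in\mathcal A$ choose a system $(S_a,\pi_a)\in V_\mu$ all of whose values are contained in $\overline{X/a}$.

Order $[t_0]\times\prod_aS_a$ coordinatewise, and let $\pi^*(t,\vec t)=\overline{Y(t,\vec t)}$, where
$$Y(t,\vec t)=\{u^\frown v\mid a\in\mathcal A,\ u\in\pi(t)\cap[a],\ v\in\pi_a(t_a)\}.$$
These are nonempty open subsets of $\overline X$. The product has the required closure, and it lies in $V_\mu$ since $\mu$ is inaccessible.

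Let $Z$ be open. Strengthen each $t_a$ so that $\pi_a(t_a)$ decides $Z/u$ for all $u\le a$. This is possible because there are at most $\operatorname{top}(a)^+$ such $u$. Then strengthen $t$ so that $\pi(t)$ decides the open set
$$\bigcup_a\{u\le a\mid\pi_a(t_a)\subseteq\overline{Z/u}\}.$$
A positive decision gives $Y(t,\vec t)\subseteq\overline Z$ by $(\dagger)$. A negative one gives $Y(t,\vec t)\cap Z=\emptyset$. So we have a system, and $X$ is positive.

The second assertion follows because $X'/r=(X/r)'$. $\square$

For pure words with the same base, write $y\sqsubseteq x$ if some initial segment of $y$ is a direct extension of $x$. Consider a $\sqsubseteq$-descending sequence with base $\zeta$ and length $<\zeta^{++}$. If the supremum $\lambda$ of the tops is in $E$, the sequence has a lower bound with top $\lambda$, obtained gap by gap.

**Lemma 1.9.** *Among the pure words in $V_\mu$ with base $\zeta$, the intersection of $\zeta^+$ many $\sqsubseteq$-dense open sets is dense.*

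**Proof.** Let $y$ and $\langle D_i\mid i<\zeta^+\rangle$ be given. For club many $\gamma<\mu$, we have $y\in V_\gamma$, and every pure word in $V_\gamma$ with base $\zeta$ has a $\sqsubseteq$-extension in each $D_i\cap V_\gamma$. By fatness choose a continuous increasing sequence $\langle\gamma_i\mid i\le\zeta^+\rangle$ of such $\gamma$ in $E$.

Build a descending sequence of words $y_i$ with tops $\gamma_i$. Start with $y^\frown\gamma_0$. To get $y_{i+1}$, extend $y_i$ into $D_i\cap V_{\gamma_{i+1}}$ and add a blank gap. At limits take lower bounds. The last word is as required. $\square$

Let $R(\nu,\mu)$ be the set of words with base $\nu$ and top $\mu$ that have a last gap labelled by a promise. This set is regular open. We write $(r,\Phi)$ for $r^\frown\langle\Phi_r\rangle$, where $\Phi_r=\{u\in\Phi\mid\operatorname{base}(u)\ge\operatorname{top}(r)\}$. Conditions with the same $r$ are compatible by 1.7(a). So $R(\nu,\mu)$ is $\mu^+$-c.c.

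**Lemma 1.10.** *Let $\nu_0\le\nu<\mu$ be in $E$ and let $\Phi$ be a $(\nu,\mu)$-promise. Let $\mathcal D$ be a family of at most $\nu^+$ dense open subsets of $R(\nu_0,\mu)$. There are a $(\nu,\mu)$-promise $\Psi\subseteq\Phi$ and a pure $x\in\Psi$ with base $\nu$ such that, for every $D\in\mathcal D$ and every word $s$ from $\nu_0$ to $\nu$, the set $\{r\mid(r,\Psi)\in D\}$ is dense below $s^\frown x$.*

**Proof.** Call a word a *stem* if its base is $\nu_0$ and its top is in $[\nu,\mu)$. By 1.7(a) choose $\Psi\subseteq\Phi$ such that, for each stem $r$ and $D\in\mathcal D$, if some $(r,\Theta)$ is in $D$ then $(r,\Psi)\in D$. Put
$$X_D=\overline{\{r\mid r\text{ is a stem and }(r,\Psi)\in D\}}.$$
By $(\dagger)$, if $r\in X_D$ and $u\in\Psi$ begins at the top of $r$, then $r^\frown u\in X_D$.

**Claim 1.10.1.** *For densely many stems $r$ there is a pure $z$ with $r^\frown z\in X_D$.*

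*Proof.* Let $r\notin X'_D$ be a stem. By 1.8, $X'_D/r$ is not positive. So the words in $[\operatorname{top}(r),\mu)$ with no extension in $X'_D/r$ form a promise. By 1.7(a) there is a single $(\nu,\mu)$-promise $\Theta$ such that, for stems $r$,
$$r\notin X'_D\ \text{ and }\ u\in\Theta\quad\Longrightarrow\quad r^\frown u\notin X'_D.$$
Given a stem $s$, extend $(s,\Theta)$ into $D$. The new stem is $r^\frown u_1{}^\frown\cdots{}^\frown u_n$, with $r\le s$ and $u_i\in\Theta$. It lies in $X_D\subseteq X'_D$. Hence $r\in X'_D$.

Take a system $S\in V_\mu$ and $t$ with $\pi_S(t)\subseteq X_D/r$. Choose $\eta\in E\cap\mu$ with $S\in V_\eta$, and let $z$ be the gap from $\operatorname{top}(r)$ to $\eta$ labelled $(S,t)$. Blank gaps are in $\Psi$, so every opening of $z$ is in $X_D/r$. By regularity $z\in X_D/r$. $\square$ of the claim.

For each $\zeta\in E\cap[\nu,\mu)$, Lemma 1.9 gives a pure $y^\zeta\in V_\mu$ with base $\zeta$ such that, for all $D\in\mathcal D$ and all stems $r$ with top $\zeta$:

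(ii) if $r^\frown y\in X_D$ for some $y\sqsubseteq y^\zeta$, then $r^\frown y^\zeta_{\le\eta}\in X_D$ for some $\eta\in c(y^\zeta)$.

Indeed, for fixed $D$ and $r$ the words satisfying (ii) form a $\sqsubseteq$-dense open set.

By fatness there are $\nu=\zeta_0<\zeta_1<\cdots$ in $E$, with supremum $\lambda\in E\cap\mu$, such that $\operatorname{top}(y^{\zeta_n})<\zeta_{n+1}$. Concatenate the words $y^{\zeta_n}{}^\frown\zeta_{n+1}$ and add $\lambda$ as the top. Let $x$ be a direct extension of the result with all final segments in $\Psi$.

Fix $D$ and $s$, and let $r\le s^\frown x$ and $z$ be as in the claim. It suffices to show that $r\in X_D$. Only finitely many gaps of $x$ are opened in $r$, so $r_{\ge\zeta}\le^*x_{\ge\zeta}$ for some $\zeta=\zeta_n$. Then $r_{\ge\zeta}{}^\frown z\sqsubseteq y^\zeta$. Applying (ii) to $r_{\le\zeta}$, we get $r_{\le\eta}\in X_D$ for some $\eta\in c(y^\zeta)$. Since $r_{\ge\eta}\le x_{\ge\eta}\in\Psi$, it follows that $r\in X_D$. $\square$

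**Lemma 1.11.** *Let $\mathcal Z$ be a family of at most $\nu^+$ open sets of words.*

(a) *If $(x,\Phi)\in R(\nu,\mu)$ and $x$ is pure, then some $(x',\Psi)\le(x,\Phi)$, with $x'$ pure and $x'\sqsubseteq x$, decides every member of $\mathcal Z$.*

(b) *Every word $w$ with base $\nu$ has an extension deciding every member of $\mathcal Z$.*

(c) *If $r$ has top $\nu$ and $w$ has base $\nu$, then every subset of $\nu^+$ added by $[r]\times[w]$ is added by $[r]$.*

**Proof.** (a) Apply 1.10, above the top of $x$, to the dense sets $(Z\cup Z^\perp)\cap R(\nu,\mu)$ for $Z\in\mathcal Z$. This gives a promise $\Psi$ and a pure word $y$. By 1.6(b) and closure, choose $x'\le^*x^\frown y$ deciding all the sets $\{r\mid(r,\Psi)\in Z\}$. For each $Z$, either densely many $r\le x'$ have $(r,\Psi)\in Z$, or densely many have $(r,\Psi)\in Z^\perp$. Now use $(\dagger)$.

(b) This holds for pure words by 1.6 and for words $\langle\Phi\rangle$ by (a). Every word is a finite concatenation of these. Suppose it holds for $w_0$ and $w_1$. Choose $v\le w_1$ deciding $Z/r$ for all $Z\in\mathcal Z$ and $r\le w_0$. Then choose $u\le w_0$ deciding all the sets $\{r\le w_0\mid v\in\overline{Z/r}\}$. As in 1.8, $u^\frown v$ decides each $Z$.

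(c) Given a name $\dot a$, apply (b) below any extension of $w$ to the sets $\{v\le w\mid r'^\frown v\Vdash\xi\in\dot a\}$, for $r'\le r$ and $\xi<\nu^+$. $\square$

For $\alpha\in F$ put $R_\alpha=R(\min E,\alpha)$.

**Lemma 1.12.** *$R_\alpha$ preserves cardinals. If $G\subseteq R_\alpha$ is generic, then $C=\alpha\cap\bigcup_{w\in G}c(w)$ is a closed unbounded subset of $\alpha$ contained in $E$.*

**Proof.** Blank gaps lie in all promises, so $C$ is unbounded. Let $\min E<\gamma<\alpha$. For densely many $w$, either $\gamma\in c(w)$ or $\gamma$ is inside a blank gap. To see this, use induction on the right end of the gap containing $\gamma$. In a promise gap, insert a blank gap reaching beyond $\gamma$. A system gap can be opened, after which $\gamma$ is as required or lies in a gap with a smaller right end. Blank gaps persist in extensions, so $C$ is closed.

Cardinals above $\alpha$ are preserved by the chain condition, and those up to $\min E$ by 1.11(c). Any other successor cardinal $\gamma$ lies in a blank gap $(\lambda,\lambda')$ of some $w\in G$. By 1.11(c), all subsets of $\gamma$ are added by $[w_{\le\lambda}]$, which has size at most $\lambda^+$. So it remains to show that $[v]$ preserves $\lambda^+$ whenever $v$ has top $\lambda$.

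If $\lambda$ is not a limit point of $c(v)$, then $[v]$ has size $<\lambda$ or is a cone in some $R(\nu,\lambda)$. In both cases it is $\lambda^+$-c.c.

Otherwise each extension of $v$ has the form $s^\frown x$, with $x$ pure and $\lambda$ a limit point of $c(x)$. Let $\dot f$ name a map from $\lambda$ to the ordinals. By 1.6(a) find $x^*\le^*x$ with the following property, for all $\eta\in c(x)$, $\xi<\eta$ and $r\le s^\frown x_{\le\eta}$: if $r^\frown y$ decides $\dot f(\xi)$ for some $y\le^*x^*_{\ge\eta}$, then so does $r^\frown x^*_{\ge\eta}$. Every extension of $s^\frown x^*$ has this form $r^\frown y$ for all large $\eta\in c(x)\cap\lambda$. There are at most $\lambda$ such words $r$. Hence $s^\frown x^*$ forces the range of $\dot f$ into a ground model set of size $\lambda$. $\square$

Next we produce systems that concentrate on promise gaps. The first construction adapts [Gi2, Lemma 1.7].

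**Lemma 1.13.** *Let $\tau\in F$ be $\nu^{++}$-rich, where $\nu\in E$. There is a $\nu$-system $S\in V_{\tau+\omega}$, with values contained in $R(\nu,\tau)$, such that for every $(\nu,\tau)$-promise $\Phi$, densely many $t$ satisfy $\pi(t)\subseteq\overline{[\langle\Phi\rangle]}$.*

**Proof.** Let $Q\subseteq V_{\tau+1}$ and $\dot b$ witness $\nu^{++}$-richness, with $\min\dot b>\nu$. The elements of $S$ are the triples $(p,\dot x,\Psi)$ such that:

- $p\in Q$ and $\Psi$ is a $(\nu,\tau)$-promise;
- $\dot x$ is a name for a ground model pure word with base $\nu$, given by a map from an antichain into $V_\tau$;
- $p\Vdash\operatorname{top}(\dot x)\in\dot b$.

Put $(p',\dot x',\Psi')\le(p,\dot x,\Psi)$ if $p'\le^*p$, $\Psi'\subseteq\Psi$, and $p'$ forces that $\dot x'\sqsubseteq\dot x$ and $(\dot x',\Psi')\le(\dot x,\Psi)$. Define
$$\pi(p,\dot x,\Psi)=\overline{\bigcup\{[(x,\Psi)]\mid\text{some }q\le p\text{ forces }\dot x=x\}}.$$
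This map is monotone.

For closure, take a descending sequence $(p_i,\dot x_i,\Psi_i)$ of length $<\nu^{++}$. Let $p\le^*p_i$ for all $i$, and let $\Psi=\bigcap_i\Psi_i$. Force below $p$. The order type $\nu^{++}$ of $b$ is still regular, so the tops of the $x_i$ have a supremum $\lambda\in b$. The sequence of the $x_i$ is in the ground model, because $Q$ adds no bounded subsets of $\tau$. So it has a $\sqsubseteq$-lower bound $x$ there, with top $\lambda$. By 1.7(b) we may assume that all final segments of $x$ are in $\Psi$. Then $(x,\Psi)\le(x_i,\Psi_i)$ for all $i$. A name for $x$ gives a lower bound in $S$.

Now let $(p,\dot x,\Psi)\in S$ and let $Z$ be open. For each possible value $x$ of $\dot x$, use 1.11(a) to choose $(x^+,\Psi_x)\le(x,\Psi)$ deciding $Z$, with $x^+\sqsubseteq x$. By 1.7(a) choose $\Psi'\subseteq\Psi$ such that $(x^+,\Psi')\le(x^+,\Psi_x)$ for all $x$. Let $\dot x'$ name $\dot x^+$ followed by a blank gap up to the next point of $\dot b$. By the Prikry property, some $p'\le^*p$ decides which way $(\dot x^+,\Psi')$ decides $Z$. Then $\pi(p',\dot x',\Psi')$ decides $Z$.

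Finally, given $\Phi$, replace $\Psi$ by $\Psi\cap\Phi$ and $\dot x$ by a name for a direct extension of it that lies in $\Phi$. $\square$

If $\Phi$ is a $(\nu,\tau)$-promise and $\beta\in F\cap(\nu,\tau)$, then $\Phi\cap V_\beta$ is a $(\nu,\beta)$-promise.

**Lemma 1.14.** *Let $\nu,\tau,\Phi$ be as in 1.13. Suppose that $B\subseteq F\cap(\nu,\tau)$ belongs to a normal measure $U$ on $\tau$. Then there is a $\nu$-system in $V_{\tau+\omega}$ whose values are contained in $\bigcup_{\beta\in B}\overline{[\langle\Phi\cap V_\beta\rangle]}$.*

**Proof.** Take $S$ from 1.13 and restrict it to a cone on which $\pi(t)\subseteq\overline{[\langle\Phi\rangle]}$. The ultrapower by $U$ computes $R(\nu,\tau)$ correctly. By the $\tau^+$-c.c., each $\pi(t)$ is determined by at most $\tau$ conditions, so it belongs to the ultrapower.

Consider the pairs $(t,f)$ where $t\in S$, $f$ is a function on a measure one subset of $B$, $[f]_U=\pi(t)$, and each $f(\beta)$ is a nonempty regular open subset of $\overline{[\langle\Phi\cap V_\beta\rangle]}$. Put $(t',f')\le(t,f)$ if $t'\le t$, $\operatorname{dom}f'\subseteq\operatorname{dom}f$, and $f'(\beta)\subseteq f(\beta)$ throughout. Let $\pi^*(t,f)=\bigcup_\beta f(\beta)$. This set is regular, since words with different tops are incompatible.

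Suppose we have fewer than $\tau$ pairs $(t_i,f_i)$, and $t\le t_i$ for all $i$. By Łoś's theorem and the completeness of $U$, some pair $(t,f)$ lies below all of them. This gives closure.

Given $(t,f)$ and an open $Z$, choose $t'\le t$ such that $\pi(t')$ decides $j_U(Z)\cap R(\nu,\tau)$. Choose $(t',f')\le(t,f)$, and shrink the domain of $f'$ so that all $f'(\beta)$ decide $Z$ in the same way. Then $\pi^*(t',f')$ decides $Z$. $\square$

Call a normal measure $U$ on $\alpha$ *reflecting* if $F\cap\alpha\in U$ and the following holds. For each $B\in U$ and regular uncountable $\theta<\alpha$, there is a $\theta$-rich $\tau\in F\cap\alpha$ such that $\tau\in B$ or $B\cap\tau$ belongs to a normal measure on $\tau$.

For generic $G\subseteq R_\alpha$, call $\beta<\alpha$ *free* if some $w\in G$ has a promise gap ending at $\beta$.

**Lemma 1.15.** *Let $\alpha$ be rich, $U$ a reflecting measure on $\alpha$, and $G\subseteq R_\alpha$ generic. In $V_1[G]$, $U$ extends to a normal measure concentrating on free points.*

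**Proof.** Let $j:V_1\to M$ be the ultrapower by $U$. Then $\alpha\in j(F)$, and $M$ has the same words with top $\le\alpha$. Let $R^*=R(\alpha,j(\alpha))^M$. Concatenation identifies $R_\alpha\times R^*$ with an open subset of $j(R_\alpha)$.

**Claim 1.15.1.** *For every $(\nu,\alpha)$-promise $\Phi$, some $u\le\langle\Phi\rangle$ belongs to $j(\Phi)$.*

*Proof.* Otherwise
$$B=\{\beta\in F\cap(\nu,\alpha)\mid[\langle\Phi\cap V_\beta\rangle]\cap\Phi=\emptyset\}\in U.$$
Choose $\tau$ for $B$ and $\theta=\nu^{++}$. Apply 1.13 to $\Phi\cap V_\tau$ if $\tau\in B$, and 1.14 otherwise. We obtain a $\nu$-system in $V_\alpha$ with a value disjoint from $\Phi$. This contradicts the definition of a promise. $\square$ of the claim.

In $M$, $j(\alpha)$ is rich. Let $S\in M$ be the $\alpha$-system on $R^*$ given by 1.13. It is $\alpha^+$-closed in $V_1$. There are at most $\alpha^+$ promises ending at $\alpha$, and $\alpha^+$ nice $R_\alpha$-names for subsets of $\alpha$. So there is a descending sequence $\langle t_\xi\mid\xi<\alpha^+\rangle$ in $S$ such that:

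- for each nice name $\dot X$, some $\pi(t_\xi)$ decides all the sets $\{q\in R^*\mid p^\frown q\Vdash\alpha\in j(\dot X)\}$, $p\in R_\alpha$;
- for each promise $\Phi$ ending at $\alpha$, some $\pi(t_\xi)$ is contained in $\overline{[\langle\Phi^*\rangle]}$, where $\Phi^*=\{u\in j(\Phi)\mid\operatorname{base}(u)\ge\alpha\}$.

Write $(p,\xi)\Vdash\varphi$ if $p^\frown q$ forces $\varphi$ over $M$ for every $q\in\pi(t_\xi)$. We have two facts.

(1) *For each $\dot X$, some $(p,\xi)$ with $p\in G$ decides $\alpha\in j(\dot X)$.* Take $\xi$ from the first clause. For any $p$, if no $p'\le p$ receives a positive decision, then $(p,\xi)$ forces the negation. So the deciding $p$ are dense.

(2) *For each $p\in G$, some $(p',\xi)$ with $p'\in G$ forces $j(p)$ into the generic filter.* Given $(s,\Phi)\le p$, take $u$ from the claim and put $p'=s^\frown u\le(s,\Phi)$. Then
$$p'^\frown\langle\Phi^*\rangle\le(s,j(\Phi))\le j(p).$$
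Now use density and the second clause.

Call $\dot X$ *large* if $(p,\xi)\Vdash\alpha\in j(\dot X)$ for some $p\in G$ and some $\xi$. Fix $p\in G$ and a ground model family of at most $\alpha$ nice names. Choose $\xi$ sufficient for (2), and for (1) for all these names. Let $H\subseteq R^*$ be generic over $V_1[G]$ and meet $\pi(t_\xi)$. Then $G\times H$ generates an $M$-generic $G^*\subseteq j(R_\alpha)$ containing $j(p)$. For names in our family,
$$\dot X\text{ is large}\iff\alpha\in j(\dot X)^{G^*}.$$

Apply this with $p$ forcing an inclusion, a complementation or a diagonal intersection among the names. It follows that largeness depends only on $\dot X^G$, and that the sets with large names form an ultrafilter closed under diagonal intersections. It extends $U$, so it is a normal measure. It contains the set of free points, since every $p^\frown q$ has a promise gap ending at $\alpha$. $\square$

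**Proof of Theorems 1.1 and 1.2.** For 1.1, let $F$ be the set of all fat cardinals and put $\varepsilon=1$. For 1.2, let $F$ be the set of rich cardinals and put $\varepsilon=0$. Force with $R_\kappa$ over $V_1$. By 1.12, cardinals are preserved and $E\cap\kappa\subseteq A$ acquires a club.

For $\alpha\in E$ with $e(\alpha)\ge\alpha$, write $e(\alpha)=\alpha+\rho_\alpha$. We show by induction on $\alpha$ that
$$R_\alpha\text{ forces }o(\alpha)\ge\varepsilon+\rho_\alpha.$$

Suppose that $\rho_\alpha=0$. Only the case $\varepsilon=1$ needs proof. Fatness of $\tau$ depends only on $V_{\tau+1}$ and $E\cap(\tau+1)$. So a normal measure on $\tau\in E$ that contains $E\cap\tau$ concentrates on fat cardinals exactly when $\tau$ is fat. Applying this to $\alpha$, and then to the $\tau$ given by 1.4(c) for $B\subseteq F$, we see that $U^*$ is reflecting. By 1.15, $\alpha$ remains measurable.

Now let $\sigma<\rho_\alpha$. By 1.4, $U=U(\alpha,\alpha+\sigma)$ extends in $V_1$ to a normal measure concentrating on rich cardinals. Such a measure is reflecting. Let $W$ be its extension in $V_1[G]$ given by 1.15.

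If $\beta$ is free, then $G$ induces an $R_\beta$-generic filter, and by 1.11(c) the rest of $G$ adds no subsets of $\beta$. So the normal measures on $\beta$ in the smaller extension, and the Mitchell relations between them, persist. By induction, $o(\beta)\ge\varepsilon+\rho_\beta$ in $V_1[G]$ for $W$-almost all $\beta$. Therefore the Mitchell rank of $W$ is
$$[\beta\mapsto o(\beta)]_W\ \ge\ [\beta\mapsto\varepsilon+\rho_\beta]_W\ \ge\ [\beta\mapsto\varepsilon+\rho_\beta]_U\ =\ \varepsilon+\sigma.$$
The second inequality holds because $[f]_U\mapsto[f]_W$ is order preserving. This completes the induction and proves 1.1.

For 1.2 it remains to compute the size. Let $\mu\in F$. We claim that $[w]$ is positive for every word $w\in V_\mu$. For pure words this follows from 1.6. For words $\langle\Phi\rangle$ it follows from 1.13, since all members of $F$ are now rich. If $[u]$ and $[v]$ are positive, then $[u]\subseteq[u^\frown v]'$, so $[u^\frown v]$ is positive by 1.8.

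Thus every $(\nu,\mu)$-promise is dense among the words in $[\nu,\mu)$. Being regular, it contains them all. Hence $|R_\kappa|=\kappa$, and $P_\kappa*R_\kappa$ has a dense subset of size $\kappa$. $\square$

## 2. On the optimality of the assumptions

In this section we assume that there is no inner model with a cardinal $\alpha$ of order $\alpha^{++}$. Let $K$ be Mitchell's core model. We use the following properties of $K$; see [Mi2] and [Mi5].

- **(K1)** $K$ satisfies GCH, and its normal measures form a coherent sequence. Set forcing changes neither $K$ nor our assumption.
- **(K2)** If $\kappa$ is measurable, then $(\kappa^+)^K=\kappa^+$.
- **(K3)** If $j:V\to M$ is the ultrapower by a normal measure, then $j\restriction K:K\to K^M$ is an iterated ultrapower by normal measures with increasing critical points.
- **(K4)** Every countably complete, weakly amenable, normal $K$-ultrafilter belongs to $K$.

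**Theorem 2.1.** *Let $A\in K$ be a set of $K$-regular cardinals below $\kappa$ that contains a club. If $o(\kappa)\ge1+\rho$, then $o^K_A(\kappa)\ge\kappa+\rho$.*

**Theorem 2.2.** *Let $A$ be as in 2.1, and let $V$ be a generic extension of $K$ by a forcing of size at most $\kappa$ in $K$. If $o(\kappa)\ge\rho\ge1$, then $o^K_A(\kappa)\ge\kappa+\rho$.*

For $\rho=0$ and $A$ the set of all $K$-regulars, Theorem 2.1 is [Gi2, Theorem 2.2].

Fix a club $C\subseteq A$ and a normal measure $W$ on $\kappa$, with embedding $j:V\to M$. Let $i=j\restriction K$. Denote the models, measures, critical points and maps of the iteration by $K_\xi$, $U_\xi$, $\kappa_\xi$ and $i_{\xi\zeta}$, with $\infty$ for the last stage.

**Lemma 2.3.** *Suppose that $\kappa<\alpha\le j(\kappa)$, that $\alpha$ is regular in $M$ and a limit point of $j(C)$, and that $\alpha$ is not one of the $\kappa_\xi$. Then $o^{K^M}_{i(A)}(\alpha)\ge\kappa$.*

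**Proof.** Since ${}^\kappa M\subseteq M$, we have $\operatorname{cf}\alpha>\kappa$. The club $D=j(C)\cap\alpha$ consists of $K^M$-regulars.

In $K$, enumerate the functions from $[\kappa]^{<\omega}$ to $\kappa+1$ as $\langle f_\iota\mid\iota<\kappa^+\rangle$. For $\gamma\le\alpha$ put
$$H_\gamma=\{i(f_\iota)(a)\mid\iota<\kappa^+,\ a\in[\gamma]^{<\omega}\}.$$
Let $\xi(\gamma)$ be the first stage with $\kappa_\xi\ge\gamma$, or $\infty$ if there is none. For $\xi=\xi(\gamma)$, each ordinal $\le i_{0\xi}(\kappa)$ has the form $i_{0\xi}(f_\iota)(a)$, where $a$ is a finite set of earlier critical points. So $i_{\xi\infty}$ maps it into $H_\gamma$.

In particular $\alpha=i(f_\iota)(a_0)$ for some $\iota$ and some finite set $a_0$ of critical points below $\alpha$. This is trivial if $\alpha=i(\kappa)$, and otherwise it holds because $i_{\xi(\alpha)\infty}$ fixes $\alpha$.

**Claim 1.** *For $\gamma<\alpha$, the set $H_\gamma\cap\alpha$ is bounded in $\alpha$.*

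*Proof.* Let $s_\iota=\sup(\alpha\cap i(f_\iota)''[\gamma]^{<\omega})$ and $\delta_\iota=\sup_{\iota'<\iota}s_{\iota'}$. These ordinals are below $\alpha$. If the claim fails, the continuous sequence $\langle\delta_\iota\mid\iota<\kappa^+\rangle$ is cofinal in $\alpha$. Then there is a limit $\iota$ such that $\kappa<\delta_\iota\in D$ and $s_{\iota'}<\delta_\iota$ for all $\iota'<\iota$.

In $K$, rearrange $\langle f_{\iota'}\mid\iota'<\iota\rangle$ as a $\kappa$-sequence $\vec g$, with repetitions if needed. From $i(\vec g)\restriction\kappa$, the model $K^M$ computes the set $\{s_{\iota'}\mid\iota'<\iota\}$ and sees that it has size at most $\kappa$. So $\delta_\iota$ is singular in $K^M$, a contradiction. $\square$

Hence the set $I$ of those $\delta\in D$ that lie above $\kappa$ and $a_0$ and satisfy $H_\delta\cap\alpha\subseteq\delta$ is a club in $\alpha$.

**Claim 2.** *If $\delta\in I$ and $\xi=\xi(\delta)$, then $\kappa_\xi=\delta$ and $i_{\xi\infty}(\delta)=\alpha$.*

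*Proof.* Since $a_0\subseteq\delta$, we have $\alpha=i_{\xi\infty}(\bar\alpha)$ for some $\bar\alpha\ge\delta$. If $\bar\alpha>\delta$, then $i_{\xi\infty}(\delta)$ lies in $H_\delta\cap[\delta,\alpha)$, which is empty. So $\bar\alpha=\delta$. Thus $\delta$ is moved, and it is the critical point. $\square$

For $\kappa_\xi\in I$ we have $\kappa_\xi\in i(A)$, and so $i_{0\xi}(A)\cap\kappa_\xi\in U_\xi$. Thus $i_{\xi\infty}(U_\xi)$ is a measure of $K^M$ on $\alpha$ containing $i(A)\cap\alpha$.

Suppose that there are fewer than $\kappa$ such measures. Then $i_{\xi\infty}(U_\xi)$ is constant for $\kappa_\xi$ in a stationary set $T\subseteq I$ of points of cofinality $\omega_1$. Take $\delta=\kappa_\xi\in T$ that is a limit point of $T$, and a cofinal $b\subseteq T\cap\delta$ of order type $\omega_1$. Then $b\in M$, and $i_{\zeta\xi}(U_\zeta)=U_\xi$ whenever $\kappa_\zeta\in b$.

Since $K_\xi$ is the direct limit of these $K_\zeta$, a set in $\mathcal P(\delta)^{K_\xi}=\mathcal P(\delta)^{K^M}$ belongs to $U_\xi$ exactly when it contains a final segment of $b$. So $U_\xi$ is in $M$ and is countably complete. By (K4) in $M$, we get $U_\xi\in K^M$. But $K^M$ and $K_{\xi+1}=\operatorname{Ult}(K_\xi,U_\xi)$ have the same $V_{\delta+2}$, and no measure belongs to its own ultrapower. $\square$

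Put $\beta(W)=o_A^{K^M}(\kappa)$. By coherence, this is the position of $U_0=W\cap K$ among the measures of $K$ on $\kappa$ that contain $A$. In particular $\beta(W)<o^K_A(\kappa)$.

**Proof of Theorem 2.1.** Lemma 2.3 with $\alpha=j(\kappa)$ gives $i(o^K_A(\kappa))\ge\kappa$. Hence $o^K_A(\kappa)\ge\kappa$, which is the case $\rho=0$.

Suppose that $\kappa$ is the least cardinal at which the theorem fails, for some $A$ and $\rho>0$. For $\sigma<\rho$, choose $W$ of rank $1+\sigma$. In $M$ the theorem holds at $\kappa<j(\kappa)$, and $o(\kappa)=1+\sigma$ there. So $\kappa+\sigma\le\beta(W)<o^K_A(\kappa)$. This holds for all $\sigma<\rho$, so $o^K_A(\kappa)\ge\kappa+\rho$, a contradiction. $\square$

**Proof of Theorem 2.2.** We first show that $\beta(W)\ge\kappa$ for every normal measure $W$ on $\kappa$. Suppose that $\beta=\beta(W)<\kappa$. Then
$$S=\{\alpha<\kappa\mid\alpha\text{ is a regular limit point of }C\text{ and }o^K_A(\alpha)=\beta\}\in W.$$
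Let $\dot S$ be a name for $S$ that is forced to be unbounded in $\kappa$. Work in $K$. List the conditions as $\langle p_\iota\mid\iota<\kappa\rangle$, each appearing cofinally often. Choose $x_\iota>\sup_{\iota'<\iota}x_{\iota'}$ such that some extension of $p_\iota$ forces $x_\iota\in\dot S$. Let $X=\{x_\iota\mid\iota<\kappa\}$.

By density, $X\cap S$ is unbounded in $\kappa$. On the other hand, $X$ contains none of its limit points, so no initial segment of $X$ belongs to a normal measure. By elementarity $i_{0\xi}(X)\cap\kappa_\xi\notin U_\xi$ for every $\xi$. Hence no $\kappa_\xi$ is in $i(X)$.

Take $\alpha\in j(X\cap S)$ above $\kappa$. Lemma 2.3 applies to $\alpha$ and gives $\beta\ge\kappa$, a contradiction.

If $W'\lhd W$, then $W'\cap K\in K^M$ by (K4) in $M$, and so $\beta(W')<\beta(W)$. By induction, a measure $W$ of rank $\sigma$ has $\beta(W)\ge\kappa+\sigma$. The theorem follows. $\square$

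Together the two sections give an exact answer.

**Corollary 2.4.** *Let $V=K$, and let $A\subseteq\kappa$ be a set of regular cardinals. Consider the set generic extensions in which $A$ contains a club of $\kappa$.*

1. *$\kappa$ is measurable in one of them if and only if $o_A(\kappa)\ge\kappa$.*
2. *If $o_A(\kappa)=\kappa+\rho$, the largest value of $o(\kappa)$ in these extensions is $1+\rho$. For forcings of size at most $\kappa$ it is $\rho$. Both values are attained without collapsing cardinals.*

For instance, a club of former measurables costs no more than a club of former regulars. A measurable $\kappa$ with a club of points $\alpha$ satisfying $o^K(\alpha)\ge\alpha$ requires exactly $o^K(\kappa)=\kappa\cdot2$.

The regularity of the members of $A$ is used in Claim 1, and our lower bounds do not cover sets containing singular ordinals.

**Question.** Which sets $A\subseteq\kappa$ in $K$, with singular members allowed, can acquire a club while $\kappa$ stays measurable?
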